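\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Structure of Extreme Events of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limit theorems for a Markov chain after an extreme observation assume that suitable norming functions exist. Chains with several modes of normalization have been treated example by example. We prove a general structure theorem that assumes no convergence at all. If the transition kernel is atomless and tame (definable in an o-minimal structure, as the standard parametric copulas are), then a hidden tail chain exists at all lags. It has finitely many regimes, and until it returns to the body it is a random walk whose increments combine by sums and maxima. For stationary chains we determine the extremal index, and we find when asymptotic independence at lags one and two forces it to equal one. Finally, for monotone kernels that need not be tame, we show that two steps have a regular limit copula if and only if the kernel is asymptotically a linear autoregression on some marginal scale.
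\end{abstract}

\section{Introduction}

A heatwave or a flood is a stretch of a time series around an unusually large value. For a Markov chain $\{X_t\}$, such a stretch is described by a \emph{tail chain}, a limit of the normalized path as $X_0$ tends to its upper endpoint. When the chain is stationary, the main summaries of the event are the coefficients
\[
\chi_t=\lim_{u}\Pr(X_t>u\mid X_0>u),\qquad t=1,2,\dots,
\]
where $u$ tends to the upper endpoint, and the extremal index $\theta$, which measures the clustering of exceedances.

Under asymptotic dependence, $\chi_1>0$, the tail chain is a random walk \citep{smith92,perfekt94,rz13,js14}. For asymptotically independent chains, \citet{ks15} obtained exponential autoregressions under scale norming. \citet{pstb17} allowed the affine norming of \citet{ht04}. They assumed that the normalized kernel converges and that the norming functions can be updated from each step to the next. \citet{pct25} extended this approach to chains of higher order.

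\citet{pstb17} also showed that familiar models violate these assumptions. The next state may have several modes, switch tails, or fall back into the body of the distribution. For such models they introduced \emph{hidden tail chains}, whose norming changes at random times. They worked these out in examples and suggested that the examples indicate the general structure. Their paper leaves three questions open.
\begin{enumerate}[label=(\arabic*)]
\item Does a hidden tail chain exist in general, and what can it look like?
\item They state without proof that $\theta=1$ for a first order chain with $\max(\chi_1,\chi_2)=0$. They also observe, in the models they examined, that this condition gives $\chi_t=0$ for all $t$. When are these statements true?
\item Affine limits depend on the choice of margins; see also \citet{dj17}. Which margins are the right ones, and what would other normalizations reveal?
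\end{enumerate}

The aim of this article is to answer these questions for real-valued first order chains. We allow arbitrary monotone normalizations, so that the limits do not depend on the margins. Theorem~\ref{thm:main} answers (1) for every atomless tame kernel. Its only hypothesis concerns the kind of formula that defines the kernel. Besides the additive updates seen before, it produces exactly one further type, which takes maxima. Theorem~\ref{thm:index} and Example~\ref{ex:counter} answer (2). Both statements are false in general. They hold for mixing chains with a tame, weakly continuous copula kernel whose \emph{lower} tail dependence coefficient is less than one. Theorem~\ref{thm:types} answers (3) for stochastically increasing kernels, tame or not, by a necessary and sufficient condition.

To see where the structure comes from, write $X_t=q_{U_t}(X_{t-1})$, where $q_u(x)$ is the conditional $u$-quantile. For large $X_0$ only the germs of the maps $q_u$ at infinity matter. Tame germs form a totally ordered group under composition, so the chain is a random walk on an ordered group. By H\"older's theorem, such a group is additive within each order of magnitude, and a larger order of magnitude absorbs a smaller one. These are the sums and the maxima.

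The ordered group of germs and H\"older's theorem are classical. Our construction of a marginal scale in Theorem~\ref{thm:types} adapts the standard sequences of measurement theory \citep{klst71}. The use of drift functions to exclude long clusters follows \citet{rootzen88}, \citet{rrss06} and \citet{ksw19}. Here the drift inequality is derived from stationarity and tameness, and is not assumed.

\textbf{Organization of the paper.} Section~\ref{sec:results} states the three theorems. Section~\ref{sec:examples} recovers known tail chains, exhibits the new type and gives the counterexamples. Section~\ref{sec:ext} treats exceedances, trees and higher orders. The proofs are in Section~\ref{sec:proofs}.

\textbf{Some notation.} The variables $V,U,U_1,U_2,\dots$ are independent and uniform on $(0,1)$. For continuous, strictly increasing, unbounded functions defined near $\infty$, we write $gh$ for composition and $g^n$ for iteration, and we write $g\prec h$ if $g(x)<h(x)$ for all large $x$. This relation is preserved by composition on either side.

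\section{Statement of theoretical results}\label{sec:results}

Let $\{X_t\}$ be a homogeneous Markov chain on an open interval, taken to be $\RR$ unless we say otherwise. Put
\[
\pi(x,y)=\Pr(X_{t+1}\le y\mid X_t=x),\qquad Q(x,u)=\inf\{y:\pi(x,y)\ge u\}.
\]
We construct the chain for all initial states at once by
\begin{equation}\label{eq:coupling}
X_0=v,\qquad X_t=Q(X_{t-1},U_t).
\end{equation}
Almost sure limits as $v\to\infty$ refer to this construction. They imply weak convergence of the conditional laws given $X_0=v$.

\paragraph{First case (A) -- Tame kernels}
An \emph{o-minimal structure} is a collection of subsets of the spaces $\RR^n$ with three properties. It contains the semialgebraic sets; it is closed under Boolean operations, products and projections; and its members in $\RR$ are finite unions of points and intervals \citep{vdd98}. Every such structure can be enlarged so that it contains the primitives of all its continuous functions on intervals \citep{speiss99}. We fix a structure with this property. Its sets, and the functions whose graphs belong to it, are called \emph{tame}.

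\begin{description}
\item[Assumption A] \emph{(atomless tame kernel)}\\
The function $\pi(x,y)$ is tame, and it is continuous in $y$ for every $x$.
\end{description}

\begin{remark}
A function is tame if it is built in finitely many steps from algebraic operations, $\exp$, $\log$, case distinctions, derivatives, inverses and primitives in one variable. Assumption \textbf{A} therefore covers the Gaussian, Student, Clayton, Frank, Joe, logistic, asymmetric logistic and H\"usler--Reiss copulas, together with their reflections and finite mixtures.
\end{remark}

An \emph{end} is one of $\pm\infty$, or one of the two sides $x_0\pm$ of a real number. We write $x\to e$ for the corresponding one-sided limit. A \emph{scale at $e$} is a tame function that increases to $\infty$ as $x\to e$. A \emph{regime at $e$} is a pair $r=(e,I)$, where $I\subset(0,1)$ is an open interval, of one of three types. All limits below are taken as $x\to e$.
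\begin{description}
\item[Return regime.] $Q(x,u)\to y_r(u)$ for $u\in I$, where $y_r:I\to\RR$ is continuous and strictly increasing.
\end{description}
In the other two types there are a \emph{target} end $e'$ and a tame centring function $a_r$ such that $a_r(x)\to e'$ and $Q(x,u)\to e'$ for all $u\in I$. For a scale $T$ at $e'$, write $\Delta_T(x,u)=T(Q(x,u))-T(a_r(x))$.
\begin{description}
\item[Sum regime.] For some scale $T_r$ we have $\Delta_{T_r}(x,u)\to\eps_r(u)$ for $u\in I$, where $\eps_r:I\to\RR$ is continuous and strictly monotone.
\item[Max regime.] There is a sign $\sigma_r\in\{-1,1\}$ such that the following holds either for all $u<u'$ in $I$ or for all $u>u'$ in $I$. On some scale $T$, eventually $0<\sigma_r\Delta_T(x,u)\le1$, whereas $\sigma_r\Delta_T(x,u')\to\infty$.
\end{description}

The limit process takes its values in the set of monomials $z\omega^h$, where $z,h\in\RR$ and $\omega$ is a formal, infinitely large quantity. We call $h$ the \emph{height}. Monomials are ordered by their values for large $\omega$, and $\oplus$ denotes the leading term of a sum. Thus, for $z,z'\ne0$,
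\[
z\omega^h\oplus z'\omega^{h'}=
\begin{cases}(z+z')\omega^h& h=h',\\ z\omega^h& h>h',\\ z'\omega^{h'}& h<h'.\end{cases}
\]

\begin{theorem}\label{thm:main}
Under assumption \textbf{A} the following hold.
\begin{enumerate}[label=(\roman*)]
\item There is a finite set of ends, containing $+\infty$, such that at each of these ends the interval $(0,1)$ splits into finitely many points and finitely many regimes, whose targets again lie in the set.
\end{enumerate}
Put $e_0=+\infty$. Let $R_t$ be the regime at $e_{t-1}$ that contains $U_t$, and let $e_t$ be its target. This finite Markov chain is stopped at the first time $\tau\le\infty$ at which $R_\tau$ is a return regime.
\begin{enumerate}[label=(\roman*),resume]
\item For $t<\tau$ there are increments
\[
\xi_t=\begin{cases}c_t\,\eps_{R_t}(U_t)\,\omega^{h_t}&\text{in a sum regime},\\ \sigma_{R_t}\,\omega^{h_t(U_t)}&\text{in a max regime},\end{cases}
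\]
with the following property. Here $c_t>0$ and $h_t$, a number or a strictly monotone function respectively, depend only on $R_1,\dots,R_t$. Define
\[
M_1=\xi_1,\qquad M_t=M_{t-1}\oplus\xi_t .
\]
Conditionally on $R_1,\dots,R_t$, let $G_t$ be the distribution function of $M_t$, and let $F_{t,v}$ be the distribution function of $X_t$, with the state space ordered in the direction of approach to $e_t$. Then $M_t$ is conditionally atomless and, as $v\to\infty$,
\[
X_t\to e_t\quad\text{and}\quad F_{t,v}(X_t)\to G_t(M_t)\qquad\text{almost surely on }\{t<\tau\}.
\]
\item Almost surely on $\{\tau<\infty\}$ we have $X_t\to Y_t$ for all $t\ge\tau$, where $Y_\tau=y_{R_\tau}(U_\tau)$ and $Y_{t+1}=Q(Y_t,U_{t+1})$.
\item As long as only sum regimes have occurred, the normalization is explicit. Put $a_t=a_{R_t}\circ\dots\circ a_{R_1}$ and $(S_1,Z_1)=(T_{R_1},\eps_{R_1}(U_1))$. For $t\ge2$ the limit
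\[
\rho_t=\lim_{x\to e_{t-1}}\frac{(T_{R_t}\circ a_{R_t})'(x)}{S_{t-1}'(x)}
\]
exists in $[0,\infty]$, and we put
\[
(S_t,Z_t)=\begin{cases}\big(T_{R_t},\ \rho_tZ_{t-1}+\eps_{R_t}(U_t)\big)&\rho_t<\infty,\\ \big(S_{t-1}\circ a_{R_t}^{-1},\ Z_{t-1}\big)&\rho_t=\infty.\end{cases}
\]
Then $S_t(X_t)-S_t(a_t(v))\to Z_t$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $U_t=\pi(X_{t-1},X_t)$, the regimes can be read off the path. They replace the change-points that \citet{pstb17} choose for each example. For the sum regimes constructed in the proof, one may take $a_r=Q(\cdot,p)$ with any $p\in I$, and then $T_r$ is found from
\[
|T_r'(a_r(x))|=\partial_y\pi(x,a_r(x)).
\]
If all $\rho_t$ are finite, then $\rho_t$ depends only on $(R_{t-1},R_t)$ and $\{Z_t\}$ is a Markov-switching autoregression.
\end{remark}

\begin{remark}
Parts (ii) and (iii) are preserved by every increasing homeomorphism of the state space. It is therefore enough that the kernel is tame on \emph{some} marginal scale.
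\end{remark}

We turn to clustering. Let the chain be stationary with uniform margins on $(0,1)$, and let assumption \textbf{A} hold on this scale. The chain has \emph{extremal index} $\theta$ if $\Pr(\max_{1\le t\le n}X_t\le1-z/n)\to\exp(-\theta z)$ for all $z>0$.

Let $\Sing$ consist of $0$, $1$ and the points at which $x\mapsto\pi(x,\cdot)$ is not weakly continuous. This set is finite by Lemma~\ref{lem:cont}. Let $E$ be the set of ends of the state space at points of $\Sing$, let $N$ be their number, and let $d(x)$ be the distance from $x$ to $\Sing$. For $e\in E$, tameness gives a limit
\[
L(e,u)=\lim_{x\to e}\frac{d(Q(x,u))}{d(x)}\in[0,\infty].
\]
Where $L(e,u)$ is finite, $Q(x,u)$ tends to an end $e'(e,u)\in E$, except for finitely many $u$. The tail chain in the classical sense is
\[
\hat e_0=1-,\quad D_0=1,\qquad \hat e_t=e'(\hat e_{t-1},U_t),\quad D_t=D_{t-1}L(\hat e_{t-1},U_t),
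\]
killed when $L=\infty$. Let $B_t$ be the event that it is alive at time $t$, with $\hat e_t=1-$ and $VD_t<1$.

A \emph{trap} is a non-empty set $E'\subset E$ with weights $p(e)>0$ such that, for each $e\in E'$ and almost every $u$, we have $L(e,u)<\infty$, $e'=e'(e,u)\in E'$ and $L(e,u)=p(e')/p(e)$. Inside a trap, the tail chain never becomes less extreme.

\begin{theorem}\label{thm:index}
Consider a stationary chain with uniform margins that satisfies assumption \textbf{A}.
\begin{enumerate}[label=(\roman*)]
\item All $\chi_t$ exist, and $\chi_t=\Pr(B_t)$. If $\chi_1=\dots=\chi_N=0$, then $\chi_t=0$ for all $t\ge1$.
\item If the chain is strongly mixing and has no trap, then its extremal index exists and
\[
\theta=1-\Pr\Big(\bigcup_{t\ge1}B_t\Big)>0 .
\]
In particular, $\theta=1$ if and only if $\chi_1=\dots=\chi_N=0$.
\item Suppose that the kernel is weakly continuous on $(0,1)$. Then $\max(\chi_1,\chi_2)=0$ implies $\chi_t=0$ for all $t\ge1$. If also the chain is strongly mixing and $\lim_{s\downarrow0}\Pr(X_1<s\mid X_0<s)<1$, then it has extremal index $1$ if and only if $\max(\chi_1,\chi_2)=0$.
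\end{enumerate}
\end{theorem}

\begin{remark}
Every $\rho$-mixing chain satisfies the hypotheses of (ii). Indeed, suppose that $E'$ is a trap, and let $C_s$ be the union of the intervals of length $s\,p(e)$ adjoining the ends $e\in E'$. Then $\Pr(X_t\in C_s\mid X_0\in C_s)\to1$ as $s\downarrow0$, so the maximal correlation is $1$ at every lag. We do not determine $\theta$ in the presence of a trap. Example~\ref{ex:counter} shows that the formula in (ii) can then fail.
\end{remark}

\paragraph{Second case (B) -- Monotone kernels}
We now drop tameness and ask what convergence itself implies. In this case a \emph{scale} is any continuous, strictly increasing, unbounded function defined near $\infty$.

\begin{description}
\item[Assumption B] \emph{(monotone kernel that keeps extreme states extreme)}\\
The function $Q$ is continuous and strictly increasing in each argument, and $Q(x,u)\to\infty$ as $x\to\infty$ for every $u$.
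\end{description}

We call a copula \emph{regular} if it is the law of $(U_1,H(U_1,U_2))$ for a function $H$ on $(0,1)^2$ that is continuous and strictly increasing in each argument.

\begin{theorem}\label{thm:types}
Under assumption \textbf{B} the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The copula of $(X_1,X_2)$ given $X_0=v$ converges to a regular copula as $v\to\infty$.
\item There are scales $T$ and $f$, a number $\rho\in(0,\infty)$ and a continuous distribution function $K$ whose support is an interval, such that
\[
\mathcal L\big(T(X_1)-f(T(v))\mid X_0=v\big)\to K\ \text{ weakly},\qquad f(x+h)-f(x)\to\rho h\quad(h\in\RR),
\]
as $v\to\infty$ and $x\to\infty$ respectively.
\end{enumerate}
In this case, almost surely for every $t$,
\begin{equation}\label{eq:ar}
T(X_t)-f^t(T(v))\to Z_t,\qquad\text{where } Z_0=0,\quad Z_t=\rho Z_{t-1}+K^{-1}(U_t).
\end{equation}
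The number $\rho$ is unique, and $K$ is unique up to location and scale. If $\tilde T$ is another such scale, then $\tilde TT^{-1}(x+h)-\tilde TT^{-1}(x)\to ch$ for some $c>0$ and all $h$.
\end{theorem}

\begin{remark}
Statement (i) involves no norming functions. So within the regular class, no monotone normalization can give a tail chain other than \eqref{eq:ar}, and two steps determine all lags. The right margins are those given by $T$, and they depend on the copula. On the margins $\exp T$, statement (ii) is the kernel condition of \citet{ks15}. Thus their condition is necessary once the margins are chosen suitably.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}\emph{(A single sum regime)}\\
Suppose that $\{Q(x,u)-\alpha x\}/x^\beta\to K^{-1}(u)$, with $K$ continuous and supported on an interval. If $\alpha\in(0,1]$ and $\beta\in[0,1)$, then $T(x)=x^{1-\beta}$ gives \eqref{eq:ar} with $\rho=\alpha^{1-\beta}$ and rescaled innovations. If $\alpha=0$, $\beta\in(0,1)$ and $K(0)=0$, then $T=\log$ gives \eqref{eq:ar} with $\rho=\beta$ and innovations $\log K^{-1}(U_t)$. The random walk, the scaled autoregression and the exponential autoregression of \citet{pstb17} are therefore one homogeneous process seen on different scales. For the Gaussian copula with positive correlation, $\rho$ is that correlation. Their norming for the inverted H\"usler--Reiss copula, which is not of Heffernan--Tawn form, corresponds to $T(x)=(\log x)^{3/2}$ and $\rho=1$.
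\end{example}

\begin{example}\emph{(Several sum regimes)}\\
Mix two tame kernels of the first kind above, with parameters $(\alpha_j,\beta_j)$ and $\alpha_1>\alpha_2>0$. There are two sum regimes, with scales $x^{1-\beta_j}$. On entering regime $j$, the coefficient $\rho_t$ is zero, positive and finite, or infinite according as $\beta_j$ is greater than, equal to, or less than the largest $\beta$ met so far. This accounts for the list of cases in the mixture example of \citet{pstb17}.

The ARCH(1) kernel $\pi(x,y)=\Phi\big(y/(\theta_0+\theta_1x^2)^{1/2}\big)$ is tame on its original scale, so its stationary law need not be known. At each of the ends $\pm\infty$ it has the sum regimes $(0,\frac12)$ and $(\frac12,1)$, with scale $\log|x|$ and $\rho_t=1$.
\end{example}

\begin{example}\emph{(A max regime)}\\
Let $Q(x,u)=x/2+(2+|x|)^{u/2}$. This kernel satisfies both \textbf{A} and \textbf{B}. For $v>0$,
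\[
X_t-2^{-t}v=\sum_{j=1}^t2^{j-t}(2+X_{j-1})^{U_j/2},
\]
and $X_j/v\to2^{-j}$. Hence
\[
\frac{2\log(X_t-2^{-t}v)}{\log v}\to\max(U_1,\dots,U_t).
\]
The tail chain is a record process. Its transition law has an atom, although its margins are continuous. No change of margins turns it into a chain $M_{t+1}=\psi^a_t(M_t)+\psi^b_t(M_t)\eps_t$ with $\psi^b_t>0$ and continuous innovations. The example also shows that regularity is needed in Theorem~\ref{thm:types}.
\end{example}

\begin{example}\label{ex:counter}\emph{(Chains with $\chi_1=\chi_2=0$ whose extremal index is not one)}\\
We first define a small perturbation. Let $g(x)=(1-x)^{-2}-x^{-2}$. To \emph{blur} $x\in(0,1)$, draw $z$ uniformly from $\{z:|z-g(x)|<\frac12\}$, and then draw $x'$ uniformly from $\{x':|z-g(x')|<\frac12\}$. This is the Gibbs sampler for the uniform law on $\{(x,z):|z-g(x)|<\frac12\}$. It preserves the uniform law on $(0,1)$, and $|x'-x|=O(\min(x,1-x)^3)$. The two kernels below are atomless. They are tame, because integration over $z$ gives expressions that are piecewise linear in $y$ and in primitives of tame functions of $z$.
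\begin{enumerate}[label=(\roman*)]
\item \emph{Continuity is needed.} With probability $\frac12$, draw a new uniform value. Otherwise add $\frac13$ modulo $1$, and apply a rescaled blur within the third of $(0,1)$ that has been reached. The chain is uniformly ergodic. Its tail chain follows the cycle $1-,\frac13-,\frac23-$ with $L=1$, and is killed with probability $\frac12$ at each step. So $\chi_1=\chi_2=0$, $\chi_3=\frac18$ and $\theta=\frac78$. Longer cycles show that no fixed number of lags suffices for all kernels.
\item \emph{The condition on the lower tail is needed.} Let $\psi(x)=(2x-1)_+/2$. From $x$, move
\[
\begin{array}{ll}
\text{to }1-x^2&\text{with probability }x(1-2x)_+,\\
\text{to }\sqrt{1-x}&\text{with probability }(1-2\sqrt{1-x})_+/2,\\
\text{to a draw from the density proportional to }\psi&\text{with probability }\psi(x),
\end{array}
\]
and otherwise stay at $x$. Then blur. The move is reversible for the uniform law, so the chain has uniform margins. The kernel is weakly continuous. It is irreducible and aperiodic, because the probability of staying is positive and the blur has a positive density near $x$. Hence the chain is strongly mixing \citep{bradley05}. Since $L(1-,U)=\infty$ almost surely, $\chi_t=0$ for \emph{all} $t\ge1$.

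Now start at $1-sV$. With probability tending to $\frac12$, the chain moves close to $x=\sqrt{sV}$. It waits there for $O_p(1/x)$ steps, during which it moves by $O_p(x^2)$. It then jumps to $1-sV(1+o_p(1))$, and so exceeds $1-s$ again. Apply \eqref{eq:obrien} below with $r_n\ge n^{3/4}$. This gives
\[
\liminf_{n\to\infty}\Pr\Big(\max_{1\le t\le n}X_t\le1-z/n\Big)\ge\exp(-z/2).
\]
The extremal index is therefore not $1$. The trap at $0+$ stores the size of the extreme value and releases it much later.
\end{enumerate}
\end{example}

\section{Extensions}\label{sec:ext}

\paragraph{Exceedances}
Let $X_0$ be random, independent of the $U_t$, and with infinite upper endpoint. Suppose that $(X_0-u)/\sigma(u)$ given $X_0>u$ converges weakly. Normalize the path as in Theorem~\ref{thm:main} or~\ref{thm:types}, with $v=X_0$. The conditional expectation of a bounded continuous test function given $X_0=v$ converges as $v\to\infty$. So the same limits hold given $X_0>u$, jointly with the normalized excess and independently of its limit.

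\paragraph{Markov trees}
Consider a finite rooted tree whose edges carry possibly different kernels satisfying \textbf{A}, with an independent $U_j$ at each vertex $j$ other than the root. The proof of Theorem~\ref{thm:main} uses the equality of successive kernels only to bound the number of ends over infinitely many steps. It therefore applies along each branch, and almost sure convergence makes the limits joint. Thus, as the root becomes extreme, the hidden limit satisfies $M_j=M_{\mathrm{parent}(j)}\oplus\xi_j$ until a branch returns to the body. This extends the tail tree of \citet{segers20} to asymptotic independence and to mixtures of modes.

\paragraph{Higher orders}
Suppose only that each $X_t$ is a tame function of $(v,U_1,\dots,U_t)$, as it is for a tame chain of any order. Let $X_t'$ be computed from an independent copy of the $U_j$. The indicator of $\{X_t'\le X_t\}$ is tame in $v$, so it converges. By dominated convergence, the conditional distribution function of $X_t$ evaluated at $X_t$ converges almost surely. Limits thus always exist, but we do not classify them beyond first order.

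\section{Proofs}\label{sec:proofs}

We use the following standard facts \citep{vdd98}. Sets and functions defined from tame ones by first order formulas are tame; this includes limits, derivatives and inverses. A tame function of one variable is piecewise $C^1$ and piecewise constant or strictly monotone, so it has one-sided limits. Tame sets and functions admit $C^2$ cell decompositions. The number of components in a tame family of subsets of $\RR$ is bounded. Finally, a tame family of non-empty sets has a tame selection.

\subsection{Proof of Theorem~\ref{thm:main}}

We identify a neighbourhood of each end with a neighbourhood of $+\infty$ by one of the charts $x$, $-x$ or $1/|x-x_0|$. Let $\GG$ be the set of germs at $+\infty$ of tame functions that tend to $+\infty$. It is a group under composition, and $\prec$ is a total order on it that is invariant on both sides.

\begin{lemma}\label{lem:regimes}
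At every end $e$, the interval $(0,1)$ splits into finitely many points and finitely many regimes.
\end{lemma}

\begin{proof}
Since $\pi(x,\cdot)$ is continuous, $Q(x,u)$ is strictly increasing in $u$. Its limit as $x\to e$ is a tame non-decreasing function of $u$ with values in $[-\infty,\infty]$. After removing finitely many points, on each remaining interval this limit is either finite, continuous and strictly increasing, or constant. The first case is a return regime.

In the second case, suppose that the constant is a real number $x_0$. The eventual sign of $Q(x,u)-x_0$ is non-decreasing in $u$, and it vanishes for at most one $u$. So we may assume in any case that $Q(x,u)$ tends to the same end $e'$ for all $u$ in an interval $I$. Let $q(x,u)=q_u(x)$ denote $Q$ in the charts at $e$ and $e'$, so that $q_u\in\GG$.

By Lemma~\ref{lem:uniform}, after splitting $I$, the function $q$ is $C^2$ on a region $\{x>x_1(u)\}$, with $x_1$ continuous and with both partial derivatives of constant sign. Necessarily $\partial_xq>0$, and $\partial_uq$ has a sign $\sigma\ne0$. After increasing $x_1$ by $1$, the map $(x,u)\mapsto(q(x,u),u)$ is a diffeomorphism onto a region $\{y>y_1(u)\}$ with $y_1$ continuous. On this region define
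\[
w(q(x,u),u)=|\partial_uq(x,u)|,\qquad\kappa(y,u)=\partial_uw(y,u)/w(y,u).
\]
For $s\in I$, let $T_s$ be a primitive of $1/w(\cdot,s)$. Whenever all arguments lie in these regions, the chain rule gives
\begin{equation}\label{eq:key}
T_s(q_{u'}(x))-T_s(q_u(x))=\sigma\int_u^{u'}\exp\Big(\int_s^z\kappa(q_z(x),z')\,dz'\Big)dz .
\end{equation}
For fixed $s,u,u'\in I$ this holds for all large $x$, because $q_z(x)\to\infty$ locally uniformly in $z$. By Lemma~\ref{lem:uniform} and a further splitting, $\kappa(y,u)$ converges locally uniformly as $y\to\infty$. The limit is a continuous real function $\kappa(u)$, or $+\infty$, or $-\infty$.

\emph{Finite limit.} Fix $p\in I$, and put $a_r=q_p$ and $T_r=T_p$. By \eqref{eq:key},
\[
T_r(q_u(x))-T_r(a_r(x))\to\eps_r(u)=\sigma\int_p^u\exp\Big(\int_p^z\kappa(z')\,dz'\Big)dz .
\]
This limit is non-zero for $u\ne p$, so $T_r$ is unbounded. We have a sum regime.

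\emph{Limit $+\infty$.} Write $I=(\alpha,\beta)$ and $J_\delta=[\alpha+\delta,\beta-\delta]$. For small $\delta$, choose $\bar y(\delta)\ge1/\delta$ such that $\kappa$ is defined and non-negative on $[\bar y(\delta),\infty)\times J_\delta$. Then choose $\bar x(\delta)\ge1/\delta$ such that $[\bar x(\delta),\infty)\times J_\delta$ lies in the region $\{x>x_1(u)\}$ and $q\ge\bar y(\delta)$ there. Both choices can be made tame. Near $0$ the function $\bar x$ is continuous and strictly decreasing, so it has an inverse $\delta(x)$, which tends to $0$. Put
\[
a_r(x)=q(x,\alpha+\delta(x)).
\]
Then $a_r(x)\ge1/\delta(x)$, so $a_r\in\GG$.

Let $u<u'$ in $I$, and take $s=u$. For large $x$, formula \eqref{eq:key} applies on $[\alpha+\delta(x),u]$, where its exponent is non-positive. Hence
\[
0<\sigma\{T_u(q_u(x))-T_u(a_r(x))\}\le1.
\]
On $(u,u']$ the exponent tends to $\infty$. Hence $\sigma\{T_u(q_{u'}(x))-T_u(q_u(x))\}\to\infty$, and in particular $T_u$ is unbounded. We have a max regime.

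\emph{Limit $-\infty$.} Replacing $u$ by $1-u$ reduces this case to the previous one.
\end{proof}

We recall the form of H\"older's theorem that we need \citep[Chapter~IV]{fuchs63}. In a totally ordered group, put $|g|=\max(g,g^{-1})$. Say that $g$ has \emph{smaller class} than $g'$ if $|g|^n\prec|g'|$ for all $n$. Two elements have the same class if neither has smaller class than the other. The classes are totally ordered, and the identity has the smallest one. For every other class $\gamma$, the elements of class at most $\gamma$ form a subgroup. This subgroup has a non-decreasing homomorphism $\lambda_\gamma$ into $(\RR,+)$, whose kernel consists of the elements of class less than $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemma~\ref{lem:cont}, the kernel has finitely many points of discontinuity. At an end of any other real point $x_0$ we have $Q(x,u)\to Q(x_0,u)$ for all but finitely many $u$, so all its regimes are return regimes. It therefore suffices to take $\pm\infty$, the two sides of each point of discontinuity, and the targets of the regimes at these ends.

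(ii) Fix a possible history $\mathbf r=(r_1,\dots,r_t)$ of sum and max regimes. Given this history, the $U_j$ are independent and uniform on the corresponding intervals. Work in charts. Write $q_{j,u}\in\GG$ for the quantile germs of $r_j$, put $a_0=\mathrm{id}$ and $a_j=a_{r_j}a_{j-1}$, and define
\[
g_j(u)=a_j^{-1}q_{j,u}\,a_{j-1}=a_j^{-1}\big(q_{j,u}\,a_{r_j}^{-1}\big)a_j .
\]
The product telescopes. For large $v$, the chart value of $X_t$ is
\begin{equation}\label{eq:walk}
a_t(W_t(v)),\qquad W_t=g_t(U_t)\cdots g_1(U_1)\in\GG .
\end{equation}
In particular $X_t\to e_t$. Let $\gamma_j(u)$ be the class of $g_j(u)$.

Suppose that $r_j$ is a sum regime. On the scale $T_{r_j}a_j$, the germ $g_j(u)$ displaces large points by an amount that tends to $\eps_{r_j}(u)$. For integers $m,n$ it follows that
\[
m\,\eps_{r_j}(u)<n\,\eps_{r_j}(u')\quad\Longrightarrow\quad g_j(u)^m\prec g_j(u')^n .
\]
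So, apart from at most one $u$ at which $\eps_{r_j}$ vanishes, $\gamma_j(u)$ is a constant $\gamma_j$, and
\begin{equation}\label{eq:coef}
\lambda_{\gamma_j}(g_j(u))=c_j\,\eps_{r_j}(u)\qquad\text{for some }c_j>0 .
\end{equation}

Suppose that $r_j$ is a max regime. Then $g_j(u)\succ\mathrm{id}$ for all $u$ if $\sigma_{r_j}=1$, and $g_j(u)\prec\mathrm{id}$ for all $u$ if $\sigma_{r_j}=-1$. A germ with bounded displacement on some scale has smaller class than a germ whose displacement on that scale diverges. Conjugation preserves this relation. Hence $\gamma_j(u)$ is strictly monotone in $u$.

Next we replace classes by real heights. Enumerate all finite histories. Let $\Gamma_k$ be the random class of the last increment of the $k$th history, and put
\[
\eta(\gamma)=\sum_k2^{-k}\{\Pr(\Gamma_k<\gamma)+\Pr(\Gamma_k\le\gamma)\}.
\]
The function $\eta$ is non-decreasing. It separates the class of a sum increment from every other class, and it separates the classes $\gamma_j(u)$ of a max increment from each other. Define $h_j=\eta(\gamma_j)$ in a sum regime and $h_j(u)=\eta(\gamma_j(u))$ in a max regime. These depend only on $r_1,\dots,r_j$. The height of a max increment is atomless. Consequently, any two independent increments almost surely have their heights in the same order as their classes, and a tie can occur only between two sum increments.

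Let $U_j'$, $W_t'$ and $M_t'$ be independent copies with the same history. Let $\gamma$ be the largest class among the $2t$ increments. Almost surely, one of the following cases occurs.
\begin{enumerate}[label=(\alph*)]
\item The class $\gamma$ is attained by exactly one increment, which belongs to a max regime $r_j$. Then $\lambda_\gamma(W_t)-\lambda_\gamma(W_t')$ has sign $\sigma_{r_j}$ if this increment is a factor of $W_t$, and sign $-\sigma_{r_j}$ if it is a factor of $W_t'$.
\item The class $\gamma$ is attained only by sum increments, with the same set $J$ of indices in both copies. By \eqref{eq:coef},
\[
\lambda_\gamma(W_t)-\lambda_\gamma(W_t')=\sum_{j\in J}c_j\{\eps_{r_j}(U_j)-\eps_{r_j}(U_j')\},
\]
and this is almost surely non-zero.
\end{enumerate}
Almost surely no leading terms cancel in the recursion for $M_t$, so $M_t$ is the leading term of $\sum_{j\le t}\xi_j$. In both cases, therefore, the same sign decides the order of $M_t$ and $M_t'$. Thus, almost surely, $M_t'\ne M_t$, and $W_t'\prec W_t$ if and only if $M_t'<M_t$. In particular $M_t$ is atomless. By \eqref{eq:walk},
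\[
\mathbf 1\{X_t'\le X_t\text{ in the direction of }e_t\}\to\mathbf 1\{M_t'\le M_t\}\qquad\text{almost surely}.
\]
Integrating over the $U_j'$ gives $F_{t,v}(X_t)\to G_t(M_t)$. There are only countably many histories, so (ii) follows.

(iii) Since $X_{\tau-1}\to e_{\tau-1}$, we have $X_\tau\to y_{R_\tau}(U_\tau)$. This limit is atomless, so it is almost surely a point of weak continuity of the kernel. Lemma~\ref{lem:cont} gives $X_{\tau+1}\to Q(Y_\tau,U_{\tau+1})$. The new limit is again atomless, and we continue by induction.

(iv) The ratio defining $\rho_t$ is positive and tame, so its limit exists. We use induction on $t$; the case $t=1$ is the definition of a sum regime. Write $T=T_{R_t}$ and $a=a_{R_t}$. For any scale $S$ at $e_t$,
\[
S(X_t)-S(a_t(v))=\big[S(X_t)-S(a(X_{t-1}))\big]+\big[Sa(X_{t-1})-Sa(a_{t-1}(v))\big].
\]
If $\rho_t<\infty$, take $S=T$. The first bracket tends to $\eps_{R_t}(U_t)$. The second tends to $\rho_tZ_{t-1}$ by Cauchy's mean value theorem. If $\rho_t=\infty$, take $S=S_{t-1}a^{-1}$. Then $S'/T'\to0$, so the first bracket tends to $0$ by the same theorem. The second tends to $Z_{t-1}$.
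\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}

We use the following consequence of \citet[Theorem~2.1]{obrien87}. For a strongly mixing stationary sequence with uniform margins and $u_n=1-z/n$,
\begin{equation}\label{eq:obrien}
\Pr\Big(\max_{1\le t\le n}X_t\le u_n\Big)-\exp\Big\{-z\Pr\Big(\max_{1\le t\le r_n}X_t\le u_n\,\Big|\,X_0>u_n\Big)\Big\}\to0
\end{equation}
for every sequence $r_n=o(n)$ that grows sufficiently fast, and such sequences exist.

For $e,e'\in E$, let $P_{ee'}(x,y)$ be the probability of moving from the point at distance $x$ from $e$ into the interval of length $y$ adjoining $e'$. The next lemma is the source of the drift inequality.

\begin{lemma}\label{lem:bound}
For all sufficiently small $x$ and all $y>0$, we have $P_{ee'}(x,y)\le(y/x)^{3/4}$.
\end{lemma}

\begin{proof}
Write $P=P_{ee'}$. By stationarity, $\int_0^xP(s,y)\,ds\le y$. If the claim fails, then by tameness there is a tame function $y(x)>0$, defined for all small $x$, with $P(x,y(x))>(y(x)/x)^{3/4}$. Then $y(x)<x$, so $y(x)\to0$, and hence $y$ is increasing near $0$. It follows that
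\[
0<m(x):=\int_0^xP(s,y(s))\,ds\le\int_0^xP(s,y(x))\,ds\le y(x).
\]
For small $x$ we obtain $m'(x)>(m(x)/x)^{3/4}$, that is, $(m^{1/4})'>(x^{1/4})'$. Hence $m(x)>x>y(x)$, which is a contradiction.
\end{proof}

Summing over $e'$ gives, for small $d(x)>0$ and all $z>0$,
\begin{equation}\label{eq:ui}
\Pr\big(d(X_1)\le z\,d(x)\mid X_0=x\big)\le Nz^{3/4}.
\end{equation}
So $L(e,U)>0$ almost surely, and $\{d(X_1)/d(x)\}^{-1/2}$ is uniformly integrable as $x\to e$. Define the matrix
\[
\Lambda(e,e')=\EE\big[L(e,U)^{-1/2};\ L(e,U)<\infty,\ e'(e,U)=e'\big].
\]

\begin{lemma}\label{lem:radius}
If there is no trap, then $\Lambda$ has spectral radius less than $1$.
\end{lemma}

\begin{proof}
Fix $e'$ and a small $\delta>0$. Stationarity gives $\sum_e\int_0^{\delta/y}P_{ee'}(yz,y)\,dz\le1$. As $y\downarrow0$, the integrand has lower limit at least $\Pr(zL(e,U)<1,\ e'(e,U)=e')$. By Fatou's lemma,
\[
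\sum_e\EE\big[1/L(e,U);\ L(e,U)<\infty,\ e'(e,U)=e'\big]\le1 .
\]
Let $f\ge0$ be a Perron eigenvector of $\Lambda$, with eigenvalue $\mu$. Abbreviate $L=L(e,U)$ and $e'=e'(e,U)$. Then
\[
\mu\sum_ef(e)^2=\sum_e\EE\Big[\frac{f(e)f(e')}{\sqrt L};L<\infty\Big]\le\frac12\sum_e\EE\Big[f(e)^2+\frac{f(e')^2}{L};L<\infty\Big]\le\sum_ef(e)^2 .
\]
So $\mu\le1$. If $\mu=1$, both inequalities are equalities. For every $e$ with $f(e)>0$ we then have $L<\infty$ and $f(e')^2=Lf(e)^2$ almost surely. Thus $\{f>0\}$ is a trap with weights $f^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(i) Let $A_s=(1-s,1)$, and realize the condition $X_0\in A_s$ by $X_0=1-sV$. For fixed $V,U_1,U_2,\dots$, each $X_t$ is a tame function of $s$. While the tail chain is alive, $X_t\to\hat e_t$ and $d(X_t)/s\to VD_t$ as $s\downarrow0$, by induction on $t$. At the killing time, $d(X_t)/s\to\infty$.

This divergence persists almost surely. Indeed, $X_t$ has a limit $x_*\in[0,1]$. If $x_*\in\Sing$, then $X_t$ tends to an end $e\in E$, and $d(X_{t+1})/d(X_t)\to L(e,U_{t+1})>0$. If $x_*\notin\Sing$, then $X_{t+1}\to Q(x_*,U_{t+1})$, which is almost surely not in $\Sing$. Since $VD_t$ is atomless on the event of survival, we conclude that
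\begin{equation}\label{eq:ind}
\mathbf 1\{X_t\in A_s\}\to\mathbf 1_{B_t}\qquad\text{almost surely}.
\end{equation}
Hence $\chi_t=\Pr(B_t)$. This is positive exactly when $\Lambda^t(1-,1-)>0$. If the graph of $\Lambda$ has a closed walk through $1-$, then it has one of length at most $N$. This proves (i).

(ii) By Lemma~\ref{lem:radius}, $f=\sum_{k\ge0}\Lambda^k\mathbf 1$ is finite and positive, and $\Lambda f=f-\mathbf 1$. For small $\delta$, put $C=\{x:d(x)\ge\delta\}$. Let $\Psi(x)=f(e)\,d(x)^{-1/2}$ on the interval of length $\delta$ adjoining $e\in E$, and let $\Psi=0$ elsewhere. By \eqref{eq:ui},
\[
\frac{\EE[\Psi(X_1)\mid X_0=x]}{\Psi(x)}\to\frac{(\Lambda f)(e)}{f(e)}<1\qquad\text{as }x\to e .
\]
Decreasing $\delta$ only decreases $\Psi$. So we can fix $\delta$ and $\vartheta<1$ such that $\EE[\Psi(X_1)\mid X_0=x]\le\vartheta\Psi(x)$ whenever $0<d(x)<\delta$. Let $s<\delta$. On $A_s$ we have $\Psi\ge f(1-)s^{-1/2}$, and the mean of $\Psi$ over $A_s$ is twice this bound. Hence
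\begin{equation}\label{eq:drift}
\Pr(X_t\in A_s,\ X_1,\dots,X_{t-1}\notin C\mid X_0\in A_s)\le2\vartheta^t .
\end{equation}

It remains to control the chain after a visit to the compact set $C$. The kernel is weakly continuous and atomless there, so $\pi$ is uniformly continuous on $C\times[0,1]$. Let $\varpi$ be a modulus of continuity. Each $\pi(x,\cdot)$ is continuous and piecewise $C^1$, so it has a density. The set where this density exceeds $b$ is a union of at most $k$ points and intervals, with $k$ independent of $x$ and $b$. Each of these intervals has length at most $1/b$. So this set has mass at most $k\varpi(1/b)$, and on its complement $\pi(x,\cdot)$ is at most $b$ times the stationary law. Therefore
\[
\sup_{x\in C}\Pr(X_t\in A_s\text{ for some }1\le t\le r\mid X_0=x)\le k\varpi(1/b)+brs .
\]
Take $s=z/n$ and $r=r_n=o(n)$. Let $n\to\infty$ and then $b\to\infty$. With \eqref{eq:drift} and the strong Markov property at the first visit to $C$, we obtain
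\[
\limsup_{n\to\infty}\Pr(X_t\in A_s\text{ for some }m<t\le r_n\mid X_0\in A_s)\le\frac{2\vartheta^{m+1}}{1-\vartheta}.
\]
By \eqref{eq:obrien} and \eqref{eq:ind}, the extremal index exists and equals $\theta=\lim_m\theta_m$, where $\theta_m=1-\Pr(\bigcup_{t=1}^mB_t)$.

To see that $\theta>0$, note that
\[
\chi_t\le\EE\big[(VD_t)^{-1/2};\ \text{alive},\ \hat e_t=1-\big]=2\Lambda^t(1-,1-),
\]
which is summable in $t$. Decomposing by the last visit to $A_s$ gives
\[
s^{-1}\Pr(X_t\in A_s\text{ for some }1\le t\le m)\to\theta_0+\dots+\theta_{m-1}.
\]
The Cauchy--Schwarz inequality, applied to the number of visits, bounds this limit below by $m/(1+2\sum_{t\ge1}\chi_t)$. Hence $\theta\ge1/(1+2\sum_{t\ge1}\chi_t)>0$. The last assertion of (ii) follows from (i).

(iii) Here $E=\{0+,1-\}$, so the first claim is (i) with $N=2$. Suppose that $\chi_1=\chi_2=0$, so that the tail chain never revisits $1-$. If there were a trap, then $0+$ would belong to it and would almost surely lead to itself, with $L=1$. This would give $\Pr(X_1<s\mid X_0<s)\to1$, which is excluded. So there is no trap, and $\theta=1$ by (ii). Conversely, if the extremal index is $1$, then \eqref{eq:obrien} gives $\chi_t=0$ for every $t\ge1$.
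\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}}

Write $q_u=Q(\cdot,u)$. Suppose first that (ii) holds. Convergence of quantiles gives $T(q_u(x))-f(T(x))\to K^{-1}(u)$. Since $f$ is monotone, $f(x+h)-f(x)\to\rho h$ holds locally uniformly in $h$. So \eqref{eq:ar} follows by induction. The variables $Z_1$ and $Z_2$ have continuous laws, so the copulas converge to the copula of $(Z_1,Z_2)$. This copula is given by $H(u,p)=K_2(\rho K^{-1}(u)+K^{-1}(p))$, where $K_2$ is the distribution function of $Z_2$. The support of $K_2$ is an interval, so the copula is regular. This proves (i).

Now suppose that (i) holds, and let $H$ describe the limit. We derive (ii) in four steps.

\medskip\noindent\textbf{1st step} \emph{(the limit orders the germs).} Let $H_v(u,p)$ be the conditional distribution function of $X_2$, evaluated at $q_p(q_u(v))$. The copula of $(X_1,X_2)$ is the law of $(U_1,H_v(U_1,U_2))$, and $H_v$ is increasing in both arguments. We claim that $H_v\to H$ pointwise.

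Suppose that $H_v(u,p)\le w<H(u,p)$ along a sequence $v\to\infty$. Choose $\delta>0$ with $H(u-\delta,p-\delta)>w$. The rectangle $(u-\delta,u]\times[0,w]$ has mass at least $\delta p$ along the sequence, but at most $\delta(p-\delta)$ under the limit copula. This is impossible. The opposite inequality is excluded in the same way. Consequently,
\begin{equation}\label{eq:order}
H(u,p)<H(u',p')\quad\Longrightarrow\quad q_pq_u\prec q_{p'}q_{u'} .
\end{equation}

\medskip\noindent\textbf{2nd step} \emph{(lengths).} For $u<u'$ and small $\delta>0$, put
\[
A(u,u')=q_{u'}q_u^{-1},\qquad b_\delta=q_{1/2}^{-1}q_{1/2+\delta},
\]
and define $\phi_\delta$ by $H(\phi_\delta(u),\frac12)=H(u,\frac12+\delta)$. On any compact subinterval of $(0,1)$ and for small $\delta$, the map $\phi_\delta$ is well defined, continuous and strictly increasing, with $\phi_\delta(u)>u$. It tends uniformly to the identity as $\delta\downarrow0$. By \eqref{eq:order},
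\begin{equation}\label{eq:unit}
A(u,u')\prec b_\delta\ \text{ if }u'<\phi_\delta(u),\qquad A(u,u')\succ b_\delta\ \text{ if }u'>\phi_\delta(u).
\end{equation}

Define the integer $n=n_\delta(u,u')$ by $\phi_\delta^n(u)\le u'<\phi_\delta^{n+1}(u)$. It tends to $\infty$ as $\delta\downarrow0$. Starting from $u$, we can pass $u'$ with $n+1$ steps that are slightly shorter than those of $\phi_\delta$. We can also stay below $u'$ with $n-1$ slightly longer steps. Since $A(u',u'')A(u,u')=A(u,u'')$, it follows from \eqref{eq:unit} that
\begin{equation}\label{eq:sandwich}
b_\delta^{\,n-1}\prec A(u,u')\prec b_\delta^{\,n+1}.
\end{equation}

Take two such germs $A$ and $\tilde A$, with counts $n_\delta$ and $m_\delta$. By \eqref{eq:sandwich}, $A^{m_\delta-1}\prec\tilde A^{\,n_\delta+1}$. Applying \eqref{eq:sandwich} to this inequality with another small value $\delta'$ gives
\[
\frac{n_{\delta'}-1}{m_{\delta'}+1}<\frac{n_\delta+1}{m_\delta-1}.
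\]
So $n_\delta/m_\delta$ has a finite limit as $\delta\downarrow0$. By symmetry this limit is positive.

Put $k_\delta=n_\delta(\frac12,\frac34)$, and call $\lim n_\delta(u,u')/k_\delta$ the \emph{length} of $A(u,u')$. The counts are additive up to an error of at most $1$. So the length equals $\eps(u')-\eps(u)$ for a strictly increasing function $\eps$ with $\eps(\frac12)=0$ and $\eps(\frac34)=1$. From \eqref{eq:sandwich} with small $\delta$ we obtain the following comparison principle:
\begin{quote}
if $W$ and $W'$ are finite products of germs $A(\cdot,\cdot)$, and the total length of $W$ is less than that of $W'$, then $W\prec W'$.
\end{quote}
The function $\eps$ is continuous. Indeed, given $u_0$ and a small $\delta$, choose $u<u_0<u'<\phi_\delta(u)$. Then $A(u,u')^{k_\delta-1}\prec A(\frac12,\frac34)$, and hence $\eps(u')-\eps(u)\le1/(k_\delta-1)$.

\medskip\noindent\textbf{3rd step} \emph{(the scale).} Take $v_0$ large, and define $v_{k+1}$ by $q_{1/2}(v_{k+1})=q_{3/4}(v_k)$. This sequence increases to $\infty$, because $q_{3/4}>q_{1/2}$ everywhere. Define a scale by
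\[
T(q_u(v_k))=k+\eps(u),\qquad u\in[\tfrac12,\tfrac34],\quad k=0,1,2,\dots.
\]
Fix a large integer $m$, and put $x_j=T^{-1}(j/m)$. Each $x_{j+1}$ is the image of $x_j$ under one of $m$ fixed germs of length $1/m$. So $x_{j+i}$ is the image of $x_j$ under one of finitely many products of total length $i/m$.

Let $A=A(u,u')$ have length $\ell$, and take integers $i,i'$ with $1\le i<m\ell<i'$. The comparison principle gives $x_{j+i}<A(x_j)<x_{j+i'}$ for all large $j$. By monotonicity, for all large $x$,
\[
\frac{i-1}{m}\le T(A(x))-T(x)\le\frac{i'+1}{m}.
\]
Choosing $i$ and $i'$ next to $m\ell$ and letting $m\to\infty$ shows that $T(A(x))-T(x)\to\ell$. Hence
\begin{equation}\label{eq:onestep}
T(q_u(v))-T(q_{1/2}(v))\to\eps(u),\qquad u\in(0,1).
\end{equation}
This is the first part of (ii), with $f=Tq_{1/2}T^{-1}$ and $K$ the law of $\eps(U)$.

\medskip\noindent\textbf{4th step} \emph{(linearity).} By \eqref{eq:unit}, the 3rd step and the continuity of $\eps$,
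\[
T(b_\delta(x))-T(x)\to\alpha(\delta):=\eps(\phi_\delta(\tfrac12)).
\]
Since $q_{1/2}b_\delta=q_{1/2+\delta}$, it follows from \eqref{eq:onestep} that
\[
f(x+\alpha(\delta)+o(1))-f(x)\to\eps(\tfrac12+\delta).
\]
Both $\alpha(\delta)$ and $\eps(\frac12+\delta)$ are continuous and strictly increasing in $\delta$, and both vanish at $0$. Lemma~\ref{lem:cauchy} gives $f(x+h)-f(x)\to\rho h$ with $\rho>0$. This proves (ii).

\medskip\noindent\emph{Uniqueness.} Let $(T,f,\rho,K)$ and $(\tilde T,\tilde f,\tilde\rho,\tilde K)$ both satisfy (ii). After shifting $K$ and $\tilde K$ we may assume that $f=Tq_{1/2}T^{-1}$ and $\tilde f=\tilde Tq_{1/2}\tilde T^{-1}$, so that both laws have median $0$. The function $\psi=\tilde TT^{-1}$ satisfies
\[
\psi(x+K^{-1}(u)+o(1))-\psi(x)\to\tilde K^{-1}(u).
\]
By Lemma~\ref{lem:cauchy}, $\psi(x+h)-\psi(x)\to ch$ for some $c>0$. Hence $\tilde K^{-1}=cK^{-1}$. Finally, $\tilde f\psi=\psi f$ gives $\tilde\rho c=c\rho$. \qed

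\subsection{Auxiliary arguments}

\begin{lemma}\label{lem:uniform}
Let $\varphi(x,u)$ be a real tame function, defined for $u$ in an interval and $x$ larger than a bound depending on $u$. After finitely many values of $u$ are removed, the following holds on each remaining interval. There is a continuous tame function $x_1$ such that $\varphi$ is $C^2$ on $\{x>x_1(u)\}$, and each of $\partial_x\varphi$ and $\partial_u\varphi$ has a constant sign there, possibly zero. As $x\to\infty$, the function $\varphi(x,\cdot)$ converges locally uniformly to a continuous real function, to $+\infty$ or to $-\infty$.
\end{lemma}

\begin{proof}
Take a $C^2$ cell decomposition with $u$ as the first coordinate, adapted to $\varphi$ and to the signs of its derivatives. Above each interval of the base, the top cell contains a region of the stated form. The pointwise limit of $\arctan\varphi$ is tame. After a further splitting it is continuous, and it is either constantly $\pi/2$, constantly $-\pi/2$, or strictly between these values. The convergence is monotone, so Dini's theorem applies.
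\end{proof}

\begin{lemma}\label{lem:cont}
Under assumption \textbf{A}, the map $x\mapsto\pi(x,\cdot)$ is weakly continuous outside a finite set. At each point $x_0$ of weak continuity, $Q(x,u)\to Q(x_0,u)$ as $x\to x_0$ for all but finitely many $u$.
\end{lemma}

\begin{proof}
By cell decomposition, the discontinuities of $Q$ lie in finitely many points, vertical segments and graphs of functions of $x$. If $x_0$ is not the abscissa of a vertical segment, then $Q(x,u)\to Q(x_0,u)$ for all but finitely many $u$, which gives weak continuity. Conversely, weak convergence implies convergence of quantiles at each continuity point of $Q(x_0,\cdot)$. This tame function has only finitely many discontinuities.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $\psi$ be non-decreasing near $\infty$. Let $\alpha$ and $\beta$ be continuous and strictly increasing on $[0,\delta_0)$, with $\alpha(0)=\beta(0)=0$. Suppose that for each $\delta\in(0,\delta_0)$ there is a function $\alpha_\delta(x)\to\alpha(\delta)$ with $\psi(x+\alpha_\delta(x))-\psi(x)\to\beta(\delta)$ as $x\to\infty$. Then there is $c>0$ such that $\psi(x+h)-\psi(x)\to ch$, locally uniformly in $h\in\RR$.
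\end{lemma}

\begin{proof}
Comparison with neighbouring values of $\delta$ gives $\psi(x+\alpha(\delta))-\psi(x)\to\beta(\delta)$. The values of $h$ for which $\psi(x+h)-\psi(x)$ has a finite limit form an additive group. This group contains an interval, so it is $\RR$. The limit is additive, monotone and not identically zero, so it equals $ch$ with $c>0$. Monotonicity makes the convergence locally uniform.
\end{proof}

\end{document}
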